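# Maximizers of the Strichartz norm for the cubic wave equation up to the scattering threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I(\delta)$ be the supremum of $\int u^4$ over solutions of $\Box u=\sigma u^3$ on $\mathbb R^{1+3}$ whose incoming data have $\dot H^{1/2}\times\dot H^{-1/2}$ norm at most $\delta$. For small $\delta$, Negro proved that this supremum is attained and obtained a two-term expansion. We prove that it is attained whenever it is finite, for both signs of $\sigma$. The maximizers are real analytic, and $I$ is piecewise real analytic. For small $\delta$ we prove Negro's conjecture that the maximizer is unique up to symmetries, show that $I$ is a convergent power series, and compute its third coefficient.

## 1. Introduction

Fix $\sigma\ne0$. Unless indicated otherwise, integrals and norms $\|\cdot\|_r$ are over $\mathbb R^{1+3}$. Let $\mathcal H$ be the Hilbert space of real solutions of $\Box v=\partial_t^2v-\Delta v=0$, with
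$$\|v\|^2=\|v(0)\|_{\dot H^{1/2}}^2+\|\partial_tv(0)\|_{\dot H^{-1/2}}^2 .$$
Write $|D|=\sqrt{-\Delta}$ and
$$RF(t)=\int_{-\infty}^t\frac{\sin((t-t')|D|)}{|D|}F(t')\,dt' .$$
A global scattering solution of $\Box u=\sigma u^3$ with incoming wave $v\in\mathcal H$ is a function $u\in L^4$ such that
$$u=v+\sigma R(u^3).\tag{1.1}$$
The critical norm of $(u,\partial_tu)(t)$ tends to $\|v\|$ as $t\to-\infty$. Following Negro [N1], put
$$I(\delta)=\sup\Big\{\int u^4:\ u\text{ solves (1.1)},\ \|v\|\le\delta\Big\},$$
and let $\delta_*=\sup\{\delta:I(\delta)<\infty\}$ be the scattering threshold. Let $G$ be the group generated by spacetime translations, rotations, Lorentz boosts, the dilations $f\mapsto\lambda f(\lambda\,\cdot)$, and $f\mapsto-f$. It acts isometrically on $\mathcal H$ and $L^4$ and preserves (1.1); see [N1, §3].

### Previous results

Foschi [F] proved the sharp linear inequality $\int v^4\le\frac3{16\pi}\|v\|^4$ and found its extremizers. Negro [N1] proved that, for sufficiently small $\delta$, the supremum $I(\delta)$ is attained and
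$$I(\delta)=\tfrac3{16\pi}\delta^4+\sigma S_1\delta^6+O(\delta^8).$$
He proved uniqueness of the maximizer under an additional hypothesis on a phase parameter, and conjectured that this hypothesis is unnecessary [N1, §7].

His work follows that of Duyckaerts, Merle and Roudenko [DMR] on small solutions of the mass-critical Schrödinger equation. Both papers reduce existence to a strict superadditivity inequality, which they verify only for small data. To my knowledge, these are the best results to date.

### New results

The first theorem replaces smallness by the necessary condition $I(\delta)<\infty$.

**Theorem 1.** We have $I(\delta)<\infty$ if and only if $\delta<\delta_*$. Moreover:

1. For every $0<\delta<\delta_*$, the supremum $I(\delta)$ is attained. Every maximizing sequence of incoming waves has a subsequence that converges in $\mathcal H$ modulo $G$.
2. If $\alpha,\beta>0$ and $\alpha^2+\beta^2<\delta_*^2$, then $I(\alpha)+I(\beta)<I(\sqrt{\alpha^2+\beta^2})$.
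3. Every maximizing solution $u$ is real analytic on $\mathbb R^{1+3}$. The function $I$ is real analytic on $(0,\delta_*)$ outside a set with no accumulation point in $[0,\delta_*)$.

**Theorem 2.** If $|\sigma|\delta^2$ is sufficiently small, the maximizer is unique modulo $G$ and has a radial representative. With $\pm$ the sign of $\sigma$, there is a convergent expansion
$$I(\delta)=\frac{3}{16\pi}\delta^4+\sum_{k\ge1}S_k^\pm\,\sigma^k\delta^{2k+4},$$
where
$$S_1^+=\frac{29}{2^8\pi^3},\qquad S_1^-=\frac{5}{2^8\pi^3},\qquad S_2^+=\frac{1091-33\pi^2}{2^{13}\pi^5},\qquad S_2^-=\frac{3\pi^2-70}{2^{13}\pi^5}.$$

The values of $S_1$ stated in the arXiv version of [N1] are one quarter of these. A factor $4$ that appears in the proof in [N1, §4] is omitted from the statement there. The underlying integral agrees with ours.

We do not determine $\delta_*$, and we do not claim uniqueness for large $\delta$.

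### Method

As usual in concentration-compactness [L], the main point is to show that two separated maximizers can be combined with a strict gain. We average their interaction over relative signs, rotations and translations. The average contains a positive term and two terms of no evident sign, and the Euler–Lagrange equation makes the latter vanish in the limit (§§4–5). This requires a nonzero Lagrange multiplier, which is not automatic for large data. We obtain it from the second variation and the light ray transform (§3). Theorem 2 follows from a Lyapunov–Schmidt reduction to the circle of phases (§§7–8).

## 2. Preliminaries

Let $A=R^*$ be the advanced solution operator of $\Box$. We use the following known results.

**(T1)** (Strichartz and dispersive estimates; see [GV], [KT].) We have $\mathcal H\subset L^4$ and $R,A:L^{4/3}\to L^4$. The pair $(RF,\partial_tRF)$ is bounded in $L^\infty_t(\dot H^{1/2}\times\dot H^{-1/2})$ by $C\|F\|_{4/3}$. Also
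$$\big\||D|^{-1}e^{it|D|}f\big\|_{L^4(\mathbb R^3)}\le C|t|^{-1/2}\|f\|_{L^{4/3}(\mathbb R^3)}.$$

**(T2)** (Ramos's profile decomposition [R, Theorem 3.1].) If $v_n$ is bounded in $\mathcal H$ and $\|v_n\|_4\not\to0$, then along a subsequence $g_nv_n\rightharpoonup v\neq0$ for some $g_n\in G$.

By (T1) and the Aubin–Lions lemma, bounded subsets of $\mathcal H$ are precompact in $L^2_{\rm loc}$. So are the images under $R$ of bounded subsets of $L^{4/3}$. Approximating $b\in L^4$ by test functions, we see that
$$h\mapsto bh\ \ (\mathcal H\to L^2)\quad\text{and}\quad F\mapsto bRF\ \ (L^{4/3}\to L^2)\quad\text{are compact.}\tag{2.1}$$

### The solution map

For $V\in L^2$, the operators $1-RV$ and $1-AV$ are invertible on $L^4$, with bounds depending only on $\|V\|_2$. To see this, divide time into finitely many intervals on which $V$ is small in $L^2$, and solve successively.

Put $N(u)=u-\sigma R(u^3)$ on $L^4$. Since
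$$N(u)-N(u')=\big(1-\sigma R(u^2+uu'+u'^2)\big)(u-u'),$$
the map $N$ is injective. Its derivative $1-3\sigma Ru^2$ is invertible. Hence $\mathcal U=N(L^4)$ is open and $\Phi=N^{-1}$ is analytic. Define
$$J(v)=\int\Phi(v)^4\quad(v\in\mathcal U),\qquad \mathcal D=\mathcal U\cap\mathcal H .$$
The quantitative inverse function theorem gives the following stability property.

**(S)** For each $K$ there are $\rho_K,C_K>0$ such that, if $J(v)\le K$, the $L^4$ ball of radius $\rho_K$ about $v$ lies in $\mathcal U$, and $J,J',J''$ are bounded by $C_K$ on it.

For $v\in\mathcal U$ and $u=\Phi(v)$, define the *adjoint state* $p\in L^4$ and its source $q\in L^{4/3}$ by the uniquely solvable linear system
$$p=Aq,\qquad q=u^3+3\sigma u^2p.\tag{2.2}$$
Let $w=\Phi'(v)h=(1-3\sigma Ru^2)^{-1}h$. Then $\int qh=\int(q-3\sigma u^2p)w=\int u^3w$. Since $\Phi''(v)[h,h]=6\sigma\,\Phi'(v)R(uw^2)$, we obtain
$$J'(v)h=4\int qh,\qquad J''(v)[h,h]=12\int(u^2+2\sigma pu)\,w^2 .\tag{2.3}$$

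**Lemma 3.** Let $v,r_n\in\mathcal D$, with $r_n\rightharpoonup0$ in $\mathcal H$ and $J(r_n)$ bounded. Then $v+r_n\in\mathcal D$ for large $n$, and $J(v+r_n)=J(v)+J(r_n)+o(1)$.

*Proof.* The sequence $u_n=\Phi(r_n)$ is bounded in $L^4$ and precompact in $L^2_{\rm loc}$. Along a subsequence converging almost everywhere, the cubes converge weakly in $L^{4/3}$. The limit therefore satisfies $N(u_\infty)=0$, so it is zero. Hence $\|uu_n\|_2\to0$, where $u=\Phi(v)$. It follows that $N(u+u_n)-(v+r_n)\to0$ in $L^4$ and that $\int(u+u_n)^4=\int u^4+\int u_n^4+o(1)$. Now apply (S). ∎

If $I(\delta)<\infty$, then (S) and connectedness show that the ball $\{\|v\|\le\delta\}$ lies in $\mathcal D$, that $J$ is Lipschitz on it, and that $I$ is finite slightly beyond $\delta$. Thus $\delta_*>0$, the set where $I$ is finite is $[0,\delta_*)$, and $I$ is continuous there.

Write $M(m)=I(\sqrt m)$ and $m_*=\delta_*^2$. Translating one wave to infinity in Lemma 3 gives
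$$M(m_1)+M(m_2)\le M(m_1+m_2)\qquad(m_1+m_2<m_*).\tag{2.4}$$
In particular, $M$ is strictly increasing.

Call $v$ a *maximizer* if $0<\|v\|^2<m_*$ and $J(v)=M(\|v\|^2)$. Such a $v$ maximizes $J$ on a ball, so there is $\mu\ge0$ with
$$\int qh=\mu\langle v,h\rangle\qquad(h\in\mathcal H).\tag{2.5}$$

## 3. The multiplier is positive

Suppose $\mu=0$ in (2.5). Then $J''(v)[h,h]\le0$ whenever $\langle v,h\rangle<0$, and hence for all $h\in\mathcal H$ by evenness and continuity. The following proposition therefore shows that **$\mu>0$ for every maximizer**.

**Proposition 4.** If $v\in\mathcal D$ and $J''(v)[h,h]\le0$ for all $h\in\mathcal H$, then $v=0$.

*Proof.* **Step 1: the light ray transform.** For $\omega\in S^2$, let $X_\omega V(x)=\int_{\mathbb R}V(t,x+t\omega)\,dt$. For Schwartz $V$ we have $\widehat{X_\omega V}(\xi)=\hat V(-\omega\cdot\xi,\xi)$, and
$$\int_{S^2}\int_{\mathbb R^3}|\xi|\,|\hat V(-\omega\cdot\xi,\xi)|^2\,d\xi\,d\omega=2\pi\int_{|\tau|<|\xi|}|\hat V|^2 .$$
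The embedding $\dot H^{1/2}(\mathbb R^3)\subset L^3$ gives the classical estimate
$$\int_{S^2}\|X_\omega V\|_{L^3(\mathbb R^3)}^2\,d\omega\le C\|V\|_2^2.\tag{3.1}$$
By Fatou's lemma it extends to nonnegative $V\in L^2$, and so to all $V\in L^2$.

**Step 2: high-frequency test waves.** Let $V=u^2+2\sigma pu\in L^2$. We claim that $X_\omega V\le0$ almost everywhere, for almost every $\omega$.

Take $\phi$ with $\hat\phi\in C_c^\infty(\mathbb R^3)$, and a bounded function $\chi\ge0$ supported in $\{1\le|\eta|\le2\}$. Put
$$h_{n,\eta}=e^{-it|D|}(e^{in\eta\cdot x}\phi),\qquad W_n=\int\chi(\eta)|h_{n,\eta}|^2\,d\eta .$$
The Fourier representation shows that $|h_{n,\eta}|\le C$ and that $|h_{n,\eta}(t,x)|\to|\phi(x-t\eta/|\eta|)|$ pointwise. Also $\|W_n(t)\|_{L^1_x}\le C$.

Let $K_{n,t}$ be the kernel of $e^{-it|D|}\beta(|D|/n)$, where $\beta\in C_c^\infty(0,\infty)$ equals $1$ on $[\frac12,3]$. It obeys the standard bound
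$$|K_{n,t}(x)|\le Cn^2|t|^{-1}\big(1+n\big||x|-|t|\big|\big)^{-2}.$$
For large $n$, Plancherel's theorem in $\eta$ gives
$$W_n(t,x)\le Cn^{-3}\int_{\mathbb R^3}|K_{n,t}(x-y)|^2|\phi(y)|^2\,dy\le Ct^{-2},$$
because the integrals of $|\phi|^2$ over spheres are uniformly bounded. Thus $W_n$ is bounded in $L^2(\mathbb R^{1+3})$ and converges weakly to its pointwise limit. Consequently
$$\int VW_n\to\int\chi(\eta)\int_{\mathbb R^3}|\phi|^2\,X_{\eta/|\eta|}V\,dx\,d\eta.\tag{3.2}$$

Let $w_{n,\eta}=(1-3\sigma Ru^2)^{-1}h_{n,\eta}$. The hypothesis, applied to real and imaginary parts, gives $\int V|w_{n,\eta}|^2\le0$. With $b=|u|+|p|$, we have
$$b\,(w_{n,\eta}-h_{n,\eta})=\mathcal K(uh_{n,\eta}),\qquad \mathcal Kf=3\sigma\,b\,(1-3\sigma Ru^2)^{-1}R(uf).$$
The operator $\mathcal K$ is $bR$ composed with a bounded map $L^2\to L^{4/3}$, so it is compact on $L^2$ by (2.1).

For $f\in L^2$,
$$\int\chi(\eta)\Big|\int fuh_{n,\eta}\Big|^2d\eta\to0 .$$
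Indeed, this expression is at most $C\|f\|_2^2\|u\|_4^2$, and the convergence is clear when $f$ and $u$ are test functions, since $h_{n,\eta}$ has frequency comparable to $n$. Moreover $\int\chi\|uh_{n,\eta}\|_2^2\,d\eta=\int u^2W_n$ is bounded. Approximating $\mathcal K$ by finite-rank operators gives
$$\int\chi(\eta)\,\|b(w_{n,\eta}-h_{n,\eta})\|_2^2\,d\eta\to0 .$$

Since $|V|\le Cb^2$ and $\int b^2W_n\le C$, the limit in (3.2) is nonpositive. The function $\chi$ is arbitrary, and the functions $|\phi|^2$ are dense among the nonnegative elements of $L^{3/2}$. This proves the claim.

By the Cauchy–Schwarz inequality along lines and (3.1), we can now fix $\omega$ such that
$$X_\omega(u^2)\le4\sigma^2X_\omega(p^2)\ \text{ a.e.},\qquad X_\omega(p^2)\in L^3(\mathbb R^3).\tag{3.3}$$

**Step 3: estimates in a null frame.** Rotate so that $\omega=(1,0,0)$. Set $s=t-x_1$, $\ell=t+x_1$, $y=(x_2,x_3)$, and
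$$Y=L^6_sL^6_yL^2_\ell,\qquad Y_1=L^6_sL^3_yL^6_\ell .$$
We show that
$$\|v+RF\|_{Y_1}\le C(\|v\|+\|F\|_{4/3}),\qquad \|AF\|_Y\le C\|F\|_{L^2_sL^{6/5}_yL^{6/5}_\ell}.\tag{3.4}$$

Take the Fourier transform in $\ell$, with dual variable $k$. By density, we may assume that $k$ stays away from $0$. The operator $\Box$ becomes $4ik\partial_s-\Delta_y$, whose propagator is $U_k(s)=e^{-is\Delta_y/(4k)}$. The retarded fundamental solution is $\frac1{2\pi}\delta(s\ell-|y|^2)\mathbf 1_{s>0}$, and transforming it gives
$$\widehat{RF}(s)=\frac1{4ik}\int_{-\infty}^sU_k(s-s')\hat F(s')\,ds',\qquad \widehat{AF}(s)=-\frac1{4ik}\int_s^{\infty}U_k(s-s')\hat F(s')\,ds'.$$
The invariant measure on the light cone is a multiple of $dk\,d\xi_2\,d\xi_3/|k|$. Hence $\big\||k|^{1/2}\hat v|_{s=0}\big\|_{L^2_{k,y}}=c\|v\|$.

The pairs $(6,3)$ and $(4,4)$ are admissible for the two-dimensional Schrödinger equation. Rescaling its Strichartz estimates [KT] gives, for each $k$,
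$$|k|^{1/3}\|\hat v+\widehat{RF}\|_{L^6_sL^3_y}\le C|k|^{1/2}\|\hat v|_{s=0}\|_{L^2_y}+C|k|^{-1/4}\|\hat F\|_{L^{4/3}_{s,y}}.$$
The bound $\|U_k(s)\|_{L^{6/5}\to L^6}\le C|k/s|^{2/3}$ and the Hardy–Littlewood–Sobolev inequality give
$$\|\widehat{AF}\|_{L^6_{s,y}}\le C|k|^{-1/3}\|\hat F\|_{L^2_sL^{6/5}_y}.$$
Take $L^2_k$ norms and apply Minkowski's inequality on both sides. The one-dimensional embeddings $\dot H^{1/3}\subset L^6$, $L^{4/3}\subset\dot H^{-1/4}$ and $L^{6/5}\subset\dot H^{-1/3}$ then yield (3.4).

**Step 4: conclusion.** By (3.4), $u\in Y_1$. By (3.3), $p\in Y$ and $\|\mathbf 1_Bu\|_Y\le2|\sigma|\|\mathbf 1_Bp\|_Y$ for every slab $B=\{s_1<s<s_2\}$.

Suppose that $u=0$ for $s>s_2$; this is vacuous if $s_2=\infty$. Then $q=0$ there too, so $p=A(\mathbf 1_Bq)$ on $B$. By (3.4) and Hölder's inequality,
$$\|\mathbf 1_Bp\|_Y\le C\|\mathbf 1_Bu\|_{Y_1}^2\big(\|\mathbf 1_Bu\|_Y+\|\mathbf 1_Bp\|_Y\big)\le C'\|\mathbf 1_Bu\|_{Y_1}^2\|\mathbf 1_Bp\|_Y .$$
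If $C'\|\mathbf 1_Bu\|_{Y_1}^2<1$, it follows that $p=u=0$ on $B$. Finitely many such slabs cover spacetime. By downward induction $u=0$, and so $v=0$. ∎

## 4. Maximizers are bounded in $L^2_x$

Let $\mathcal E$ be the space of real functions
$$f=\cos(t|D|)f_0+\frac{\sin(t|D|)}{|D|}f_1+RF,\qquad \|f\|_{\mathcal E}=\|f_0\|_{L^2}+\|f_1\|_{\dot H^{-1}}+\|F\|_{L^1_t\dot H^{-1}}<\infty .$$
These satisfy
$$\sup_t\|f(t)\|_{L^2_x}^2+\sup_{\rho>0}\frac1\rho\int_{\mathbb R}\int_{|x|<\rho}f^2\,dx\,dt\le C\|f\|_{\mathcal E}^2.\tag{4.1}$$
The second bound is the standard local energy estimate. For free waves it follows from Plancherel's theorem in $t$ and the Agmon–Hörmander trace estimate [AH]. The general case follows from Minkowski's inequality.

As $t\to\pm\infty$, each $f\in\mathcal E$ is asymptotic in $L^2_x$ to $\operatorname{Re}e^{it|D|}z_f^\pm$ for some $z_f^\pm\in L^2(\mathbb R^3)$. By the Riemann–Lebesgue lemma,
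$$[f,g]_\pm:=\lim_{t\to\pm\infty}\int_{\mathbb R^3}fg\,dx=\frac12\operatorname{Re}\int_{\mathbb R^3}z_f^\pm\,\overline{z_g^\pm}\,dx .$$

**Proposition 5.** If $v$ is a maximizer, then $v,u,p\in\mathcal E$, and
$$[p,u]_+=[p,u]_-=0,\qquad [u,u]_->0 .$$

*Proof.* Let $\Xi(t)=\int_{\mathbb R}|D|^{-1}e^{i(t-t')|D|}q(t')\,dt'$. Writing (2.5) in terms of Cauchy data gives $\mu v=\operatorname{Re}\Xi$. Also $\operatorname{Im}\Xi=Rq-Aq$. Since $\mu>0$,
$$u=\mu^{-1}\operatorname{Re}\Xi+\sigma R(u^3),\qquad p=Aq=Rq-\operatorname{Im}\Xi.\tag{4.2}$$

We use a bootstrap of Brezis–Kato type. Let $\alpha(t)=\|u(t)\|_{L^4_x}+\|p(t)\|_{L^4_x}$, so that $\alpha\in L^4(\mathbb R)$. By (4.2) and (T1), $\alpha\le C|t|^{-1/2}*\alpha^3$. Thus $\alpha\le\gamma+\mathcal T\alpha$, where
$$\gamma=C|t|^{-1/2}*(\mathbf 1_{|t|\le t_0}\alpha^3),\qquad \mathcal Tf=C|t|^{-1/2}*(\mathbf 1_{|t|>t_0}\alpha^2f).$$
By the Hardy–Littlewood–Sobolev inequality, $\gamma\in L^4\cap L^{5/2}$. For large $t_0$, the positive operator $\mathcal T$ has norm at most $\frac12$ on both spaces. Iterating gives $\alpha\le\sum_{n\ge0}\mathcal T^n\gamma\in L^{5/2}$.

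In particular $\alpha\in L^3$, so $u^3,q\in L^1_tL^{4/3}_x\subset L^1_t\dot H^{-3/4}$. By (4.2), $u,p\in L^\infty_t\dot H^{1/4}\subset L^\infty_tL^{12/5}_x$. The interpolation inequality
$$\|f\|_{L_x^{18/5}}^3\le\|f\|_{L_x^4}^{5/2}\|f\|_{L_x^{12/5}}^{1/2}$$
now gives $u^3,q\in L^1_tL^{6/5}_x\subset L^1_t\dot H^{-1}$. Hence $v,u,p\in\mathcal E$, and $z=\Xi(0)$ lies in $L^2$.

From (4.2) we read off $z_p^+=0$, $z_p^-=iz$ and $z_u^-=z/\mu$. Since $v\ne0$, we have $z\neq0$. The three assertions follow. ∎

## 5. Two maximizers can be combined with a strict gain

For $O\in SO(3)$ and $y\in\mathbb R^3$, put $f^{O,y}(t,x)=f(t,O^{-1}(x-y))$. With $dO$ the Haar probability measure, define the (unnormalized) average
$$\mathbb E_L\Psi=\frac1L\int_{SO(3)}\int_{\mathbb R^3}e^{-|y|^2/L^2}\,\Psi(O,y)\,dy\,dO .$$

**Lemma 6.** There are constants $C,c_0>0$ such that, for all $f_1,g_1,f_2,g_2\in\mathcal E$,
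$$\mathbb E_L\int|f_1g_1|\,|f_2g_2|^{O,y}\le C\prod_{j=1,2}\|f_j\|_{\mathcal E}\|g_j\|_{\mathcal E}\qquad(L>0),\tag{5.1}$$
$$\lim_{L\to\infty}\mathbb E_L\int f_1g_1\,(f_2g_2)^{O,y}=c_0\sum_\pm[f_1,g_1]_\pm[f_2,g_2]_\pm .\tag{5.2}$$

*Proof.* Let $V_j=f_jg_j$. Let $\Theta(r,r')$ be the mean of $e^{-|y|^2}$ over a sphere of radius $r$ whose centre has norm $r'$. This function is continuous and symmetric, and $0<\Theta\le C(1+r)^{-2}$. Changing variables,
$$\mathbb E_L\int V_1V_2^{O,y}=\frac1L\iiint V_1(t,x)V_2(t,x')\,\Theta\Big(\frac{|x|}L,\frac{|x'|}L\Big)\,dx\,dx'\,dt .$$
With absolute values inside, this is at most
$$C\|V_2\|_{L^\infty_tL^1_x}\,\frac1L\int|V_1|\,(1+|x|/L)^{-2}.$$
Applying (4.1) with $\rho=2^nL$ and summing over $n\ge0$ proves (5.1).

By (5.1) and density, it suffices to prove (5.2) when all Cauchy data and sources are test functions. By Huygens' principle, $V_1$ and $V_2$ are then supported in $\big||x|-|t|\big|\le C$. Substitute $t=L\tau$. For $\pm\tau>0$, the integral in $(x,x')$ tends to
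$$\Theta(|\tau|,|\tau|)\,[f_1,g_1]_\pm[f_2,g_2]_\pm,$$
and for $L\ge1$ it is dominated by $C(1+|\tau|)^{-2}$. This proves (5.2) with $c_0=\int_0^\infty\Theta(r,r)\,dr$. ∎

**Proposition 7.** Let $v_1,v_2$ be maximizers with $m=\|v_1\|^2+\|v_2\|^2<m_*$. Then $M(m)>J(v_1)+J(v_2)$.

*Proof.* Let $u_j,p_j,q_j,\mu_j$ be the objects associated with $v_j$. We replace every function with index $2$ by its image under $(O,y)$, and omit this from the notation. All constants below are independent of $(O,y)$. Put
$$a_j=|v_j|+|u_j|+|p_j|,\qquad \kappa=\|a_1a_2(a_1+a_2)\|_{4/3}.$$
Then $\kappa\to0$ as $|y|\to\infty$, uniformly in $O$. In Steps 1 and 2 we assume $|y|\ge y_0$, with $y_0$ large.

**Step 1: expansion of $J(v_1+v_2)$.** Let $\tilde u=u_1+u_2$ and $F=3u_1u_2(u_1+u_2)$, so that $\|F\|_{4/3}\le3\kappa$. Then
$$\tilde v:=N(\tilde u)=v_1+v_2-\sigma RF .$$
Let $\tilde p,\tilde q$ be associated with $\tilde v\in\mathcal U$ by (2.2). We have
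$$(1-3\sigma A\tilde u^2)(\tilde p-p_1-p_2)=A\big(\tilde u^3+3\sigma\tilde u^2(p_1+p_2)-q_1-q_2\big).$$
The last bracket is a sum of cubic monomials, each involving both indices, so it is $O(\kappa)$ in $L^{4/3}$. Therefore $\tilde p=p_1+p_2+O(\kappa)$ in $L^4$, and $\tilde q=q_1+q_2+O(\kappa)$ in $L^{4/3}$.

Taylor's formula at $\tilde v$, together with (S) and (2.3), gives
$$J(v_1+v_2)=\int(u_1+u_2)^4+4\sigma\int(p_1+p_2)F+O(\kappa^2).\tag{5.3}$$
Since $\int|q_1v_2|+\int|q_2v_1|\le C\kappa$, we also have
$$J'(v_1+v_2)(v_1+v_2)=\Lambda+O(\kappa),\qquad \Lambda:=J'(v_1)v_1+J'(v_2)v_2.\tag{5.4}$$
The same formulas hold with $(v_2,u_2,p_2)$ replaced by its negative, with the same $\kappa$ and $\Lambda$.

**Step 2: normalization and averaging over signs.** By (2.5),
$$\gamma:=\langle v_1,v_2\rangle=\mu_1^{-1}\int q_1v_2=O(\kappa).$$
The waves $v^\pm=(1\pm2\gamma/m)^{-1/2}(v_1\pm v_2)$ satisfy $\|v^\pm\|^2=m$. By (5.4),
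$$J(v^\pm)=J(v_1\pm v_2)\mp\gamma\Lambda/m+O(\kappa^2).$$
Averaging over the two signs and using (5.3), we find
$$M(m)\ge J(v_1)+J(v_2)+\mathcal B-C\kappa^2,\tag{5.5}$$
where
$$\mathcal B=6\int u_1^2u_2^2+12\sigma\int\big(p_1u_1\,u_2^2+u_1^2\,p_2u_2\big).$$

**Step 3: averaging over $(O,y)$.** By (5.2) and Proposition 5,
$$\lim_{L\to\infty}\mathbb E_L\mathcal B=6c_0\sum_\pm[u_1,u_1]_\pm[u_2,u_2]_\pm>0.\tag{5.6}$$

On the other hand, Hölder's inequality gives, for every $t_0$,
$$\kappa^2\le C\int_{|t|\le t_0}a_1^2a_2^2+C\Big(\sum_j\|a_j\|_{L^4(|t|>t_0)}\Big)^2\int a_1^2a_2^2 .$$
Integrating over all $y$ and using $a_j\in L^\infty_tL^2_x$, we see that $\mathbb E_L$ of the first term is at most $Ct_0/L$. In the second term, the bracket is independent of $(O,y)$ and tends to $0$ as $t_0\to\infty$, while $\mathbb E_L\int a_1^2a_2^2\le C$ by (5.1). Hence $\mathbb E_L\kappa^2\to0$.

The region $|y|<y_0$ contributes $O(1/L)$ to both averages. By (5.6), there is therefore a pair $(O,y)$ with $|y|\ge y_0$ and $\mathcal B>C\kappa^2$. Now apply (5.5). ∎

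## 6. Proof of Theorem 1

The first assertion was proved in §2.

**Parts 1 and 2.** Let $\|v_n\|^2\to m\in(0,m_*)$ and $J(v_n)\to M(m)$. Since $M$ is strictly increasing, this covers every maximizing sequence for $I(\sqrt m)$.

As $M(m)>0$, we have $\|v_n\|_4\not\to0$. By (T2), after applying symmetries and passing to a subsequence, $v_n\rightharpoonup v^{(1)}\ne0$. Put $m_1=\|v^{(1)}\|^2$ and $r_n=v_n-v^{(1)}$, so that $\|r_n\|^2\to m-m_1$. Lemma 3, the continuity of $M$, and (2.4) give
$$M(m)=J(v^{(1)})+\lim J(r_n)\le M(m_1)+M(m-m_1)\le M(m).$$
So $v^{(1)}$ is a maximizer and $J(r_n)\to M(m-m_1)$.

Suppose $m_1<m$. The same argument applied to $r_n$ produces a maximizer $v^{(2)}$, with $m_2=\|v^{(2)}\|^2\le m-m_1$, such that
$$M(m)=J(v^{(1)})+J(v^{(2)})+M(m-m_1-m_2).$$
By Proposition 7, the right side is strictly less than $M(m_1+m_2)+M(m-m_1-m_2)$, which is at most $M(m)$. This is a contradiction.

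Hence $m_1=m$ and $v_n\to v^{(1)}$ strongly, proving part 1. Part 2 follows from part 1 and Proposition 7.

**Part 3.** Regard $J$ as a function on $\mathcal D\subset\mathcal H$. A maximizer $v_0$ satisfies $\nabla J(v_0)=4\mu_0v_0$ with $\mu_0>0$. The Hessian $\nabla^2J(v_0)$ is compact by (2.1) and (2.3).

Choose a finite-rank orthogonal projection $P$, whose range consists of waves with compact Fourier support, such that $\|(1-P)\nabla^2J(v_0)\|<4\mu_0$. By the analytic implicit function theorem, the solutions $(v,\mu)$ near $(v_0,\mu_0)$ of
$$(1-P)(\nabla J(v)-4\mu v)=0$$
form an analytic graph $v=\Psi(Pv,\mu)$.

For small $z\in\mathbb R^{1+3}$, this applies to $(v_0(\cdot+z),\mu_0)$. The map $z\mapsto P\,v_0(\cdot+z)$ is analytic, by the choice of $P$. Hence, for $u_0=\Phi(v_0)$, the map $z\mapsto u_0(\cdot+z)\in L^4$ is analytic near $0$. Thus $\|\partial^\alpha u_0\|_4\le C^{|\alpha|+1}\alpha!$ for all multi-indices $\alpha$, and $u_0$ is real analytic by Sobolev embedding.

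Next, let $\Gamma(v_0)\subset\mathbb R^2$ be the set of pairs $(\|v\|^2,J(v))$ with $v=\Psi(e,\mu)$, where $(e,\mu)$ lies in a small closed ball about $(Pv_0,\mu_0)$. It is the analytic image of a compact finite-dimensional ball, so it is compact and subanalytic. The multiplier of a maximizer is $J'(v)v/(4\|v\|^2)$, which is continuous in $v$. So every maximizer near $v_0$ contributes a point to $\Gamma(v_0)$.

Fix $[m',m'']\subset(0,m_*)$. By the proof of part 1, the maximizers with $\|v\|^2\in[m',m'']$ form a compact set modulo $G$. Hence, for a finite union $\Gamma$ of sets $\Gamma(v_0)$,
$$M(m)=\max\{j:(m,j)\in\Gamma\}\qquad(m'\le m\le m'').$$
Bounded subanalytic sets are closed under differences and projections, so $M|_{[m',m'']}$ has a subanalytic graph. A function of one variable with compact subanalytic graph is analytic outside finitely many points [BM], [D]. Theorem 2, proved below, excludes accumulation of the exceptional points at $0$. ∎

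## 7. Small data: uniqueness and convergence

### The Penrose transform

Let $r=|x|$ and
$$a=2\arctan(t-r),\quad b=2\arctan(t+r),\quad T=\tfrac{a+b}2,\quad \varrho=\tfrac{b-a}2,\quad \Omega=\cos T+\cos\varrho .$$
Then $r\Omega=\sin\varrho$. Put $X=(\cos\varrho,\ \sin\varrho\;x/r)\in S^3$. We use the following facts from [N2, §3].

- There is an orthogonal decomposition $\mathcal H=\bigoplus_{n\ge1}\mathcal H_n$. Here $\mathcal H_n$ consists of the waves $\Omega\,(\alpha(X)\cos nT+\beta(X)\sin nT)$, with $\alpha,\beta$ spherical harmonics of degree $n-1$.
- Such a wave has squared norm $n\int_{S^3}(\alpha^2+\beta^2)$.
- The integral of a product of four free waves $\Omega V_j$ equals $\frac12\int_{-\pi}^\pi\int_{S^3}\prod_jV_j$.

Let $\Sigma=\{\|v\|^2=2\pi^2\}$. Then $\Sigma\cap\mathcal H_1$ is the circle of waves $v_\theta=\Omega\cos(T-\theta)$. We also use the stability form of Foschi's theorem.

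**(T3)** ([F], [N2].) Let $\mathcal M=\{\lambda gv_\theta:\lambda\ge0,\ g\in G,\ \theta\in\mathbb R\}$. There is $c>0$ such that, for all $v\in\mathcal H$,
$$\|v\|_4^2+c\operatorname{dist}(v,\mathcal M)^2\le\big(\tfrac3{16\pi}\big)^{1/2}\|v\|^2 .$$

Write $J^\epsilon$ for the functional $J$ with coupling constant $\epsilon$ in place of $\sigma$. By rescaling,
$$I(\delta)=\Big(\frac{\delta^2}{2\pi^2}\Big)^2\max_\Sigma J^\epsilon,\qquad \epsilon=\frac{\sigma\delta^2}{2\pi^2}.\tag{7.1}$$
For $v$ in a fixed ball and $\epsilon$ small, $J^\epsilon(v)$ is jointly analytic. Picard iteration gives $J^\epsilon=J_0+\epsilon J_1+\epsilon^2J_2+\cdots$, where
$$J_0=\int v^4,\qquad J_1=4\int v^3Rv^3,\qquad J_2=\int v^2\big(6(Rv^3)^2+12\,Rv^3\,Av^3\big).\tag{7.2}$$

### Removing the symmetries

By (T3), as $\epsilon\to0$, every maximizer of $J^\epsilon$ on $\Sigma$ lies within $o(1)$ of the circle $\{v_\theta\}$, modulo $G$. We claim that one can also arrange $P_2v=0$, where $P_2$ is the orthogonal projection onto $\mathcal H_2$.

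Let
$$\zeta=\Omega e^{-iT}=\frac2{(1+it)^2+r^2}=c\int e^{ix\cdot\xi-(1+it)|\xi|}\frac{d\xi}{|\xi|},$$
so that $v_\theta=\operatorname{Re}(e^{i\theta}\zeta)$. The space $\mathcal H_2$ is the real part of the complex span of the functions $e_j=\Omega e^{-2iT}X_j$. Explicitly, $e_0=(1+it)\zeta^2-\zeta$ and $e_j=x_j\zeta^2$ for $j=1,2,3$. Differentiation gives
$$\partial_j\zeta=-e_j,\quad (t\partial_j+x_j\partial_t)\zeta=-ie_j,\quad (1+t\partial_t+x\cdot\nabla)\zeta=e_0,\quad \partial_t\zeta=-i(e_0+\zeta).$$

The Fourier formula shows that elements of $\mathcal H_2$ have smooth $G$-orbits in $\mathcal H$, so $(g,v)\mapsto P_2gv$ is smooth. The four identities show that its derivative in $g$ at $(\mathrm{id},v_\theta)$ maps onto $\mathcal H_2$. The claim follows from the implicit function theorem and compactness of the circle.

Thus every maximizer is $G$-equivalent to a wave
$$v(\theta,h)=\Big(1-\frac{\|h\|^2}{2\pi^2}\Big)^{1/2}v_\theta+h,\qquad h=\sum_{n\ge3}h_n,\quad h_n\in\mathcal H_n,\quad\|h\|=o(1).$$

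### Reduction to the phase

Put $\mathcal F(\epsilon,\theta,h)=J^\epsilon(v(\theta,h))$. The integration formula above gives
$$\int v_\theta^4=\frac{3\pi^3}4,\qquad\int v_\theta^3h=0,\qquad\int v_\theta^2h^2=\frac\pi4\sum_{n\ge3}\frac{\|h_n\|^2}n .$$
Therefore
$$\mathcal F(0,\theta,h)=\frac{3\pi^3}4-Q(h)+O(\|h\|^3),\qquad Q(h)=\frac{3\pi}4\sum_{n\ge3}\Big(1-\frac2n\Big)\|h_n\|^2 .\tag{7.3}$$

The form $Q$ is coercive. So for small $\epsilon$, the equation $\partial_h\mathcal F=0$ has a unique small solution $h(\epsilon,\theta)$, which is analytic and vanishes at $\epsilon=0$. By uniqueness, $h(\epsilon,\theta)$ is radial and $h(\epsilon,\theta+\pi)=-h(\epsilon,\theta)$.

Every maximizer is therefore equivalent to $v(\theta,h(\epsilon,\theta))$, where $\theta$ maximizes the $\pi$-periodic analytic function
$$\varphi(\epsilon,\theta)=\mathcal F(\epsilon,\theta,h(\epsilon,\theta))=\frac{3\pi^3}4+\epsilon\varphi_1(\theta)+\epsilon^2\varphi_2(\theta)+\cdots .$$
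Its coefficients are
$$\varphi_1=J_1(v_\theta),\qquad\varphi_2=J_2(v_\theta)+\max_h\big(J_1'(v_\theta)h-Q(h)\big).\tag{7.4}$$
By [N1, §5], or by §8 below,
$$\varphi_1(\theta)=\frac{\pi^3}{32}(5+24\cos^2\theta).\tag{7.5}$$

Modulo $\pi$, this function has exactly two critical points, both nondegenerate: a maximum at $\theta_+=0$ and a minimum at $\theta_-=\pi/2$. The function $(\varphi-\frac{3\pi^3}{4})/\epsilon$ is analytic and equals $\varphi_1$ at $\epsilon=0$. For small $\epsilon$ it therefore has exactly two critical points $\theta_\pm(\epsilon)$ modulo $\pi$, both analytic in $\epsilon$.

For $\pm\epsilon>0$, the only maximum of $\varphi$ modulo $\pi$ is at $\theta_\pm(\epsilon)$. Replacing $\theta$ by $\theta+\pi$ only changes the sign of the wave. This proves uniqueness and radial symmetry. Since $\varphi_1'(\theta_\pm)=0$,
$$\max_\Sigma J^\epsilon=\varphi(\epsilon,\theta_\pm(\epsilon))=\frac{3\pi^3}4+\epsilon\varphi_1(\theta_\pm)+\epsilon^2\varphi_2(\theta_\pm)+\cdots,$$
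and this power series converges. By (7.1),
$$S_1^\pm=\frac{\varphi_1(\theta_\pm)}{(2\pi^2)^3},\qquad S_2^\pm=\frac{\varphi_2(\theta_\pm)}{(2\pi^2)^4}.\tag{7.6}$$

## 8. The coefficients

Write $v=v_\theta$. For radial $f$, regard $\tilde f=rf$ as a function of $(a,b)$, and extend it antisymmetrically to $[-\pi,\pi]^2$. Let $\operatorname{Av}$ denote the mean over this square. Put
$$\nu=1+\cos(a+b-2\theta),\qquad \{f\}=f(a,b)-f(b,a).$$
Changing variables gives
$$\int v^2fg=2\pi^3\operatorname{Av}(\nu\tilde f\tilde g),\qquad r\Box f=4\Omega^2\partial_a\partial_b\tilde f .\tag{8.1}$$

### The first Picard iterate

We claim that $Rv^3=w+d$ and $Av^3=w-d$, where $d=\frac{3\pi}{16}\Omega\sin(T-\theta)$, $\tilde w=Z/64$, and
$$Z=\big\{6b\,(\cos(a-\theta)+\cos\theta)+\sin(2a+b-3\theta)+\sin(2a-3\theta)+\sin(a-3\theta)\big\}.$$
Indeed, $64\tilde d=6\pi\{\cos(a-\theta)\}$, and direct calculation shows that:

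- $\partial_a\partial_bZ=16\sin\varrho\,\cos^3(T-\theta)$;
- $Z+64\tilde d=0$ on $a=-\pi$;
- $Z-64\tilde d=0$ on $b=\pi$.

Both $Z$ and $\tilde d$ vanish on $a=b$. By d'Alembert's formula, these properties characterize the retarded and advanced radial solutions.

### The linear term

Let $B(b)$ be the mean of $\nu Z$ in $a$. Then
$$B=6b\cos\theta+3b\cos(b-\theta)-3\sin\theta+2\sin(2b-3\theta)+2\sin(b-3\theta)+\tfrac52\sin(b-\theta)-\tfrac12\sin(b+\theta).$$
A radial free wave has the form $\tilde h=\frac12(H(b)-H(a))$. By (7.2) and (8.1),
$$J_1'(v)h=24\int v^2wh=\frac{3\pi^3}4\operatorname{Av}\big(B(b)H(b)\big).\tag{8.2}$$
The wave $h=v$ corresponds to $H=\sin(b-\theta)$, for which $\operatorname{Av}(BH)=6\cos^2\theta+\frac54$. Since $J_1'(v)v=6J_1(v)$, this proves (7.5).

By rotation invariance and strict concavity, the maximum in (7.4) is attained at a radial $h$. For $H=\sum_{n\ge3}H_n\sin(nb-\theta_n)$ we have $\|h_n\|^2=2\pi^2nH_n^2$, so
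$$Q(h)=\frac{3\pi^3}2\sum_{n\ge3}(n-2)H_n^2 .$$
Let $\beta_n$ be the amplitude of the $n$th Fourier mode of $B$. Completing squares gives
$$\max_h\big(J_1'(v)h-Q(h)\big)=\frac{3\pi^3}{128}\,\mathsf S,\qquad \mathsf S=\sum_{n\ge3}\frac{\beta_n^2}{n-2}.\tag{8.3}$$

For $\theta=0$ and $n\geq3$, we have $\beta_n=\dfrac{6(n^2-2)}{n(n^2-1)}$, and
$$\frac{\beta_n^2}{n-2}=\frac4{n-2}+\frac{54}{n-1}-\frac{36}n-\frac{22}{n+1}-\frac9{(n-1)^2}-\frac{72}{n^2}-\frac3{(n+1)^2}.$$
Hence $\mathsf S=\frac{1721}{12}-14\pi^2$.

For $\theta=\pi/2$ and $n\geq3$, we have $\beta_n=\dfrac6{n^2-1}$, and
$$\frac{\beta_n^2}{n-2}=\frac4{n-2}-\frac4{n+1}-\frac9{(n-1)^2}-\frac3{(n+1)^2}.$$
Hence $\mathsf S=\frac{245}{12}-2\pi^2$.

### The term $J_2$

By (7.2), $J_2(v)=\int v^2(18w^2+12wd-6d^2)$. For $\theta\in\{0,\pi/2\}$, the middle term is odd in $t$ and integrates to zero. Also $\int v^2d^2=9\pi^5/1024$. Thus
$$J_2(v)=\frac{9\pi^3}{1024}\big(\operatorname{Av}(\nu Z^2)-6\pi^2\big).\tag{8.4}$$

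Write $Z=6P+E$. For $\theta=0$,
$$P=\{b(1+\cos a)\},\qquad E=\{\sin(2a+b)+\sin2a+\sin a\},$$
$$\nu E=\{\tfrac12\sin(3a+2b)+\tfrac12\sin(3a+b)+\tfrac32\sin(2a+b)+\tfrac12\sin(a-b)+\sin2a+2\sin a\}.$$
For $\theta=\pi/2$,
$$P=\{b\sin a\},\qquad E=\{\cos(2a+b)+\cos2a+\cos a\},$$
$$\nu E=\{-\tfrac12\cos(3a+2b)-\tfrac12\cos(3a+b)+\tfrac12\cos(2a+b)+\cos2a+\cos a\}.$$
The identities $\operatorname{Av}(a^2)=\pi^2/3$, $\operatorname{Av}(a^2\cos a)=-2$ and $\operatorname{Av}(a\sin na)=(-1)^{n+1}/n$ give:

| $\theta$ | $\operatorname{Av}(\nu P^2)$ | $\operatorname{Av}(\nu PE)$ | $\operatorname{Av}(\nu E^2)$ | $\operatorname{Av}(\nu Z^2)$ |
|---|---|---|---|---|
| $0$ | $\pi^2-\frac{23}8$ | $-\frac{41}{12}$ | $\frac92$ | $36\pi^2-140$ |
| $\pi/2$ | $\frac{\pi^2}3-\frac{15}8$ | $-\frac5{12}$ | $\frac52$ | $12\pi^2-70$ |

Adding (8.3) and (8.4), we obtain
$$\varphi_2(0)=\frac{\pi^3}{512}(1091-33\pi^2),\qquad\varphi_2(\pi/2)=\frac{\pi^3}{512}(3\pi^2-70).$$
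With (7.5) and (7.6), this completes the proof of Theorem 2. ∎
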